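\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{weak_comp_ax*}{Weak comparison axiom}
\newtheorem*{ext_ax*}{Extension axiom}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Homological invariance without the Hopf trick]{Homological invariance of systolic and asymptotic invariants without the Hopf trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{systolic constant, minimal volume entropy, spherical volume}
\subjclass[2020]{Primary 53C23; Secondary 55S35}

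\begin{abstract}
We give a short proof of Brunnbauer's theorem that the class which a closed manifold represents in the homology of its fundamental group determines its systolic constant, its minimal volume entropy, and its spherical volume. The proof covers the relative, non-orientable, and axiomatic versions of the theorem as well.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

This note concerns three invariants of a connected closed smooth manifold $M$. The \emph{systolic constant} $\sigma(M)$ measures how much volume is needed to make all non-contractible loops long. The \emph{minimal volume entropy} $\lambda(M)$ measures how slowly the universal covering of a metric of volume one can grow. The \emph{spherical volume} $T(M)$ of Besson, Courtois, and Gallot \cite{BCG} measures how small an equivariant image of this covering in a Hilbert sphere can be. Our aim is a short proof of the following result (\cite{Br}, Theorem 1.1):

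\begin{thm}[Brunnbauer]\label{main_intro}
Let $M$ and $N$ be connected closed smooth $n$-manifolds with fundamental group $\pi$ and classifying maps $\Phi:M\to K(\pi,1)$ and $\Psi:N\to K(\pi,1)$. Suppose that they have the same orientation character $\pi\to\{\pm1\}$ and that $\Phi_*[M]=\Psi_*[N]$ in integral homology twisted by this character. Then
\[ \sigma(M)=\sigma(N),\qquad \lambda(M)=\lambda(N),\qquad T(M)=T(N). \]
\end{thm}

For $\sigma$, most of this is due to Babenko \cite{Ba06}, whose method Sabourau \cite{Sa} adapted to $\lambda$. We also prove the general form of the theorem (\cite{Br}, Theorem 7.1), which allows quotients of the fundamental groups, coefficients in $\Z_2$, the stable systolic constant $\sigma^{st}$, and any invariant obeying two axioms.

The proof in \cite{Br} builds $K(\pi,1)$ by attaching cells to $M$ and adjusts $\Psi$ so that it represents the right cycle in the $n$-skeleton. Superfluous preimages of the $n$-cells are then cancelled pair by pair and cell by cell, by transversality and the Hopf trick (\cite{Ep}, pages 378--380). Finally, a comparison principle and an extension principle are needed for each invariant. For $\sigma$ and $\lambda$ these are quoted from \cite{Ba06} and \cite{Sa}, where the attached cells are inductively shaped into long capped cylinders. The later treatments known to us, such as \cite{BB}, section 2, take the same route.

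We keep Babenko's plan, which is to map $N$ to the union of $M$ and something of lower dimension, but carry out both of its halves differently. The map is constructed directly, with values in a join of copies of the covering $\tilde M$. We prescribe what it should do on each $n$-simplex and make this possible by a single correction on the $(n-1)$-simplices, so no preimages have to be cancelled. On the geometric side, every Lipschitz map on $\tilde M$ extends to the join by taking convex combinations. This one formula, together with a constant rescaling of the lower-dimensional part, replaces the comparison and extension principles for all four invariants.

The ingredients are classical. The correction step is the basic move of obstruction theory, which Olum \cite{Ol} applied to the degree of maps between manifolds. Its closest precedent here is the proof that an orientable manifold with $\Phi_*[M]=0$ is inessential (see \cite{BD}, Proposition 3.2). A related passage from homology classes to maps, for the area functional, is due to White \cite{Wh}. The join is a variant of Milnor's construction \cite{Mi}, distance functions are used as in the Kuratowski embedding of \cite{Gr}, and the perturbation of a degenerate pull-back metric goes back to \cite{Ba92}.

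The map is constructed in section \ref{top}. Sections \ref{sys+entr} and \ref{spher} apply it to the invariants. Section \ref{axioms} treats the axiomatic version and is not needed for Theorem \ref{main_intro}. The conclusions are collected in section \ref{main}.


\section{Topological preliminaries}\label{top}

In this section we fix notation and construct the map on which everything else depends. We quote two standard theorems.

By the \emph{Hurewicz theorem}, if $Y$ is $(k-1)$-connected and $k\geq2$, then $f\mapsto f_*[S^k]$ is a bijection from the free homotopy classes of maps $S^k\to Y$ to $H_k(Y;\Z)$. By \emph{relative simplicial approximation} \cite{Ze}, a continuous map from a compact polyhedron to a simplicial complex that is piecewise linear (PL) on a closed subpolyhedron is homotopic, relative to this subpolyhedron, to a PL map.

\subsection{The setting}\label{setting}

Let $M$ and $N$ be connected closed smooth manifolds of dimension $n\geq3$. Let $\phi:\pi_1(M)\to\pi$ and $\psi:\pi_1(N)\to\pi$ be epimorphisms, induced by maps $\Phi$ and $\Psi$ to $K(\pi,1)$. Their kernels define connected coverings $\tilde M$ and $\tilde N$ with deck group $\pi$. Until the end of section \ref{axioms} we assume that one of the following holds:
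\begin{enumerate}
\item[(i)] There is a homomorphism $\rho:\pi\to\{\pm1\}$ such that $\rho\phi$ and $\rho\psi$ are the orientation characters of $M$ and $N$, and $\Phi_*[M]=\Psi_*[N]$ with integer coefficients twisted by $\rho$.
\item[(ii)] The covering $\tilde N$ is non-orientable, and $\Phi_*[M]=\Psi_*[N]$ with coefficients in $\Z_2$.
\end{enumerate}
The coefficient module is $\Z\pi/\mathfrak a$, where the ideal $\mathfrak a$ is additively generated by the elements $\gamma-\rho(\gamma)$ in case (i), and by $2$ and the elements $\gamma-1$ in case (ii).

Choose smooth triangulations such that $N$ has at least as many $n$-simplices as $M$, and lift them to the coverings. Let $\mu_1,\ldots,\mu_m$ and $\nu_1,\ldots,\nu_l$ represent the orbits of $n$-simplices in $\tilde M$ and $\tilde N$, so that $m\leq l$. In case (i) the fundamental classes amount to orientations of $\tilde M$ and $\tilde N$, on which $\gamma$ acts by the sign $\rho(\gamma)$, and we orient all $\mu_j$ and $\nu_j$ positively. In case (ii) we orient them arbitrarily. For $j>m$ let $\mu_j$ be the zero chain.

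\subsection{The join}\label{join}

Let
\[ E:=\tilde M*\tilde M*\tilde M*\cdots \]
with the diagonal action of $\pi$, and identify $\tilde M$ with the first factor. A simplex of this complex is a join of finitely many simplices from distinct factors. A point is a finite convex combination $\sum t_ix_i$ with $x_i$ in the $i$-th factor. Every finite subcomplex lies in a cone, so $E$ is contractible and its skeleton $E^{(k)}$ is $(k-1)$-connected.

A closed simplex of $\tilde M$ projects injectively to $M$, so it is disjoint from its translates by elements $\gamma\neq1$. The simplices of $E$ inherit this property. Thus $E/\pi$ is a $K(\pi,1)$, and its homology with our coefficients is that of $C_*/\mathfrak aC_*$, where $C_*$ is the integral simplicial chain complex of $E$. The inclusion $\tilde M\subset E$ and any equivariant cellular map $f:\tilde N\to E$ cover $\Phi$ and $\Psi$ up to homotopy. In terms of the cellular chain map $f_\#$, the equality $\Phi_*[M]=\Psi_*[N]$ therefore reads
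\begin{equation}\label{hyp}
\sum_{j=1}^l\,(f_\#\nu_j-\mu_j)\;\in\;\partial C_{n+1}+\mathfrak aC_n .
\end{equation}

\subsection{Cochains of top degree}

The next lemma is an elementary instance of Poincar\'e duality.

\begin{lem}\label{cochain}
Let $A$ be a $\Z\pi$-module and $c:C_n(\tilde N)\to A$ an equivariant homomorphism with $\sum_jc(\nu_j)\in\mathfrak aA$. Then $c=b\circ\partial$ for some equivariant homomorphism $b:C_{n-1}(\tilde N)\to A$.
\end{lem}

\begin{proof}
For an oriented simplex $\tau$ and $a\in A$, let $[\tau,a]$ be the equivariant cochain that has value $a$ on $\tau$ and vanishes off the orbit of $\tau$. Write $\equiv$ for equality modulo cochains of the form $b\circ\partial$ with $b$ equivariant.

If two adjacent $n$-simplices $\tau,\tau'$ induce opposite orientations on their common face $e$, then $[\tau,a]-[\tau',a]=\pm[e,a]\circ\partial$. Since $\tilde N$ is connected, it follows that $[\tau,a]\equiv[\nu_1,a]$ for every positively oriented $\tau$ in case (i). In case (ii), where $\tilde N$ is non-orientable, this holds for every $\tau$ with either orientation.

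Now $[\nu_1,\gamma a]=[\gamma^{-1}\nu_1,a]$. In case (i) this is equivalent to $[\nu_1,\rho(\gamma)a]$, and in case (ii) to both $[\nu_1,a]$ and $[\nu_1,-a]$. So $[\nu_1,a]\equiv0$ for all $a\in\mathfrak aA$, and
\[ c=\sum_j\,[\nu_j,c(\nu_j)]\equiv\Big[\nu_1,\sum_jc(\nu_j)\Big]\equiv0. \qedhere \]
\end{proof}

\subsection{A map to the join}

For $j\leq m$ let $\Delta_j$ be the closed simplex obtained by shrinking $\nu_j$ by one half towards its barycenter. Let $\Delta\subset\tilde N$ be the union of all translates of $\Delta_1,\ldots,\Delta_m$.

\begin{prop}\label{map}
There is an equivariant PL map $h:\tilde N\to E$ that sends each $\Delta_j$ affinely onto $\mu_j$ and sends $\tilde N\setminus\Delta$ into $E^{(n-1)}$.
\end{prop}

\begin{proof}
Since $\pi$ permutes the simplices of $\tilde N$ freely, it suffices to perform each step below on one simplex from each orbit. By relative simplicial approximation, all extensions can be taken PL.

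Put $Y:=E^{(n-1)}$ and $A:=H_{n-1}(Y;\Z)$, which is the module of cycles in $C_{n-1}$. As $n\geq3$, the Hurewicz theorem identifies $A$ with the set of homotopy classes of maps $S^{n-1}\to Y$.

Choose an equivariant cellular PL map $f:\tilde N\to E$, skeleton by skeleton. Define an equivariant homomorphism $c:C_n(\tilde N)\to A$ by
\[ c(\nu_j):=\partial(f_\#\nu_j-\mu_j). \]
Applying $\partial$ to \eqref{hyp} gives $\sum_jc(\nu_j)\in\mathfrak a\,\partial C_n\subset\mathfrak aA$. So $c=b\circ\partial$ by Lemma \ref{cochain}.

On the $(n-2)$-skeleton let $h:=f$. On an oriented $(n-1)$-simplex $e$, obtain $h$ from $f$ by adding, in the interior of $e$, a sphere $S^{n-1}\to Y$ of class $-b(e)$. Then $h_\#=f_\#-b$ in degree $n-1$. Hence the map $h:\partial\nu_j\to Y$ has the class
\[ f_\#\partial\nu_j-c(\nu_j)=\partial\mu_j . \]

For $j>m$ this class is zero, so $h$ extends to a map $\nu_j\to Y$. For $j\leq m$ let $h:\Delta_j\to\mu_j$ be an orientation preserving affine isomorphism. The maps on $\partial\nu_j$ and $\partial\Delta_j$ then have the same class in $A$, so they are homotopic in $Y$. A homotopy defines $h$ on the shell between these two spheres.
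\end{proof}

We fix such a map $h$. Cut each $\nu_j$ into finitely many $n$-simplices, each mapped affinely into a simplex of $E$, in such a way that each $\Delta_j$ is a union of them. We call these simplices and their translates \emph{pieces}. A piece not contained in $\Delta$ is mapped into a simplex of dimension less than $n$ and will be called \emph{degenerate}.

\subsection{Extension by convex combinations}

Regard the vertices of $E$ as an orthonormal basis of a real vector space, with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $g$ be a Riemannian metric on $M$ that is smooth on each closed simplex, and let $d$ be the induced distance on $\tilde M$. Any map $F$ from $\tilde M$ to a normed space extends to $E$ by
\[ \hat F\Big(\sum t_ix_i\Big):=\sum t_iF(x_i). \]

\begin{lem}\label{lip}
There is a constant $C$ such that for every $1$-Lipschitz map $F$ from $(\tilde M,d)$ to a normed space and any two points $y,y'$ of the same piece
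\[ \|\hat F(h(y))-\hat F(h(y'))\|\leq C\,|h(y)-h(y')|. \]
\end{lem}

\begin{proof}
There are finitely many orbits of pieces, and the class of $1$-Lipschitz maps is $\pi$-invariant. So it suffices to bound the Lipschitz constant of $\hat F$ on one simplex $s_1*\cdots*s_k$ of $E$, independently of $F$. Choose $L$ such that $s_1\cup\cdots\cup s_k$ has diameter at most $L$ in $\tilde M$ and $d(x,x')\leq L|x-x'|$ on each $s_i$. After subtracting a constant from $F$ we have $\|F\|\leq L$ on this union. For two points $\sum t_ix_i$ and $\sum t_i'x_i'$ of the simplex we get, using $|x_i|\leq1$,
\begin{align*}
\|t_iF(x_i)-t_i'F(x_i')\|&\leq L|t_i-t_i'|+Lt_i'|x_i-x_i'|\\
&\leq 2L|t_i-t_i'|+L|t_ix_i-t_i'x_i'|.
\end{align*}
Both $t_i$ and $t_ix_i$ depend linearly on the point, so summing over $i$ gives the bound.
\end{proof}


\section{Systolic constants and minimal volume entropy}\label{sys+entr}

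We now transport metrics from $M$ to $N$. The degenerate pieces carry no volume, so they can be stretched as much as we like.

\begin{defn}
For a Riemannian metric $g$ on $M$ put
\[ \sys_\phi(M,g):=\inf_{x\in\tilde M,\;\gamma\neq1}d(x,\gamma x),\qquad
\lambda_\phi(M,g):=\lim_{r\to\infty}\tfrac1r\log\Vol B(x,r), \]
where $B(x,r)$ is a ball in $\tilde M$. For $a\in H_1(\pi;\Z)/\text{Torsion}$ let $\ell(a)$ be the least length of a loop in $M$ whose class is mapped to $a$, and put
\[ \sys^{st}_\phi(M,g):=\inf_{a\neq0}\,\lim_{k\to\infty}\ell(ka)/k. \]
An empty infimum is $\infty$. The invariants $\sigma_\phi(M)$, $\sigma^{st}_\phi(M)$, and $\lambda_\phi(M)$ are the respective infima over $g$ of
\[ \frac{\Vol(M,g)}{\sys_\phi(M,g)^n},\qquad\frac{\Vol(M,g)}{\sys^{st}_\phi(M,g)^n},\qquad\lambda_\phi(M,g)\Vol(M,g)^{1/n}. \]
The subscript is dropped when $\phi$ is an isomorphism.
\end{defn}

\begin{rem*}
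One may admit smooth metrics only or, as in \cite{Br}, piecewise smooth ones. The argument works for both conventions: given $g$, we use in section \ref{top} a triangulation on whose simplices $g$ is smooth, and the metric produced on $N$ is always smooth.
\end{rem*}

\begin{prop}\label{metric}
For every $\varepsilon>0$ there is a smooth Riemannian metric $g'$ on $N$, with induced distance $d'$ on $\tilde N$, such that
\begin{enumerate}
\item[(a)] $\Vol(N,g')\leq\Vol(M,g)+\varepsilon$,
\item[(b)] $d'(y,y')\geq d(h(y),h(y'))$ for all $y,y'\in\Delta$,
\item[(c)] $\sys_\psi(N,g')\geq\sys_\phi(M,g)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $R\geq C$, with $C$ from Lemma \ref{lip}. If $\pi$ is non-trivial, require also $R\geq\sqrt{n+1}\,\sys_\phi(M,g)$. Consider the positive semi-definite form
\[ q:=\begin{cases}h^*g&\text{on the pieces in }\Delta,\\ R^2\,h^*\langle\cdot,\cdot\rangle&\text{on the degenerate pieces.}\end{cases} \]
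It descends to a bounded form on $N$, defined and smooth outside a closed null set $Z$, and $\Vol(N,q)=\Vol(M,g)$.

(a) Choose a smooth metric $g_0\geq q$ on $N$, and smooth functions $\chi_k:N\to(0,1]$ that equal $1$ near $Z$ and tend to $0$ pointwise on $N\setminus Z$. The smooth metrics $(1-\chi_k)q+\chi_kg_0$ lie between $q$ and $g_0$. By dominated convergence their volumes tend to $\Vol(N,q)$. So one of them is a metric $g'\geq q$ satisfying (a).

(b) Fix $y\in\Delta$, and put $F:=d(h(y),\cdot)$ and $u:=\hat F\circ h$. The function $u$ is locally Lipschitz, and $du(v)^2\leq q(v,v)\leq g'(v,v)$ almost everywhere. On $\Delta$ this holds because $u=F\circ h$ there, and on the degenerate pieces it follows from Lemma \ref{lip}. Hence $u$ is $1$-Lipschitz for $d'$. For $y'\in\Delta$ we obtain
\[ d(h(y),h(y'))=u(y')-u(y)\leq d'(y,y'). \]

(c) Consider a loop in $N$ with non-trivial image in $\pi$. It lifts to a path from some point $y$ to $\gamma y$ with $\gamma\neq1$. If this path meets $\Delta$, we may assume $y\in\Delta$ by changing the starting point of the loop. By (b) its length is then at least $d(h(y),\gamma h(y))\geq\sys_\phi(M,g)$.

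Otherwise the path lies in the open set $\tilde N\setminus\Delta$, where $g'\geq R^2h^*\langle\cdot,\cdot\rangle$. So its length is at least $R\,|h(y)-\gamma h(y)|$. The vectors $h(y)$ and $\gamma h(y)$ lie in disjoint simplices with at most $n+1$ vertices each. They are therefore orthogonal and have norm at least $1/\sqrt{n+1}$. Thus the length is at least $R/\sqrt{n+1}\geq\sys_\phi(M,g)$.
\end{proof}

\begin{cor}\label{cor_metric}
We have $I_\psi(N)\leq I_\phi(M)$ for $I=\sigma$, $I=\sigma^{st}$, and $I=\lambda$.
\end{cor}

\begin{proof}
Fix $y\in\Delta$ and put $x:=h(y)$. By (b), $d'(y,\gamma y)\geq d(x,\gamma x)$ for all $\gamma\in\pi$. Tiling $\tilde M$ by translates of a bounded fundamental domain shows that $\lambda_\phi(M,g)$ is the exponential growth rate of $\#\{\gamma\mid d(x,\gamma x)\leq r\}$. Moreover, $\ell(a)$ differs from $\min_{\gamma\mapsto a}d(x,\gamma x)$ by at most twice the diameter of $M$. The same is true for $N$ and $y$. Hence
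\[ \lambda_\psi(N,g')\leq\lambda_\phi(M,g)\quad\text{and}\quad\sys^{st}_\psi(N,g')\geq\sys^{st}_\phi(M,g). \]
Combine these inequalities and (c) with (a), let $\varepsilon\to0$, and take the infimum over $g$.
\end{proof}


\section{Spherical volume}\label{spher}

Here we apply the same extension formula to maps into a Hilbert space. Fix smooth metrics on $M$ and $N$. The group $\pi$ acts isometrically on $L^2(\tilde M)$ and $L^2(\tilde N)$ by translation.

\begin{defn}
Call a map $F:\tilde M\to L^2(\tilde M)$ \emph{admissible} if it is equivariant and Lipschitz and its values are non-negative functions of norm one. Pulling back the scalar product by $F$ gives, almost everywhere, a positive semi-definite form $g^F$ on $M$. The \emph{spherical volume} $T_\phi(M)$ is the infimum of $\Vol(M,g^F)$ over all admissible $F$.
\end{defn}

\begin{prop}\label{prop_spher}
We have $T_\psi(N)\leq T_\phi(M)$.
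\end{prop}

\begin{proof}
The map $h$ is an equivariant diffeomorphism from the interior of $\Delta$ onto a subset of full measure in $\tilde M$. For $w\in L^2(\tilde M)$ let $Jw$ be equal to $(w\circ h)\,|\operatorname{Jac}h|^{1/2}$ on this interior and to zero elsewhere. Then $J:L^2(\tilde M)\to L^2(\tilde N)$ is an equivariant linear isometric embedding that preserves non-negativity.

Let $F$ be admissible. The map $G:=\hat F\circ h$ is equivariant, and it is Lipschitz by Lemma \ref{lip}. Each of its values is a convex combination of at most $n+1$ non-negative functions of norm one, so $\|G\|\geq1/(n+1)$. Therefore
\[ F':=J\circ(G/\|G\|) \]
is admissible for $N$. On $\Delta$ we have $F'=J\circ F\circ h$, so $g^{F'}=h^*g^F$ there. On a degenerate piece $F'$ factors through an affine map of rank less than $n$, so $g^{F'}$ has volume zero there. Thus $\Vol(N,g^{F'})=\Vol(M,g^F)$.
\end{proof}


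\section{Axioms for invariants}\label{axioms}

The map $h$ also yields the axiomatic form of the theorem. Let $I$ assign a real number $I_\alpha(X)$ to every connected finite simplicial complex $X$ with a homomorphism $\alpha:\pi_1(X)\to\pi$. As in \cite{Br}, complexes are considered up to subdivision. We state the two axioms of that paper only in the generality needed here, with all complexes of dimension $n$ and all homomorphisms to $\pi$ surjective.

\begin{weak_comp_ax*}
If $f:X'\to X$ is simplicial and the preimage of each open $n$-simplex is a single open $n$-simplex, then $I_{\alpha f_*}(X')\leq I_\alpha(X)$.
\end{weak_comp_ax*}

\begin{ext_ax*}
If $X'$ arises from $X$ by successively attaching finitely many cells of dimensions $1,\ldots,n-1$ along simplicial maps, and if $\alpha'$ extends $\alpha$, then $I_{\alpha'}(X')=I_\alpha(X)$.
\end{ext_ax*}

\begin{prop}\label{prop_ax}
If $I$ satisfies both axioms, then $I_\psi(N)\leq I_\phi(M)$.
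\end{prop}

\begin{proof}
The simplices of $E$ project to embedded cells of $E/\pi$, and barycentric subdivision triangulates this cell complex. Let $\bar h:N\to E/\pi$ be induced by $h$, and let $X$ be the smallest subcomplex containing $\bar h(N)$. It is finite and connected, it contains $M$, and its cells outside $M$ have dimension less than $n$.

In $E$, every vertex outside the first factor is joined to all vertices of that factor. After enlarging $X$, we may thus choose for each of its vertices $v\notin M$ two edges of $X$ from $v$ to $M$. Together they form a $1$-cell attached to $M$. Attaching these $1$-cells first, and then the remaining cells in order of dimension, shows that the extension axiom applies to $M\subset X$ and the homomorphism $\alpha:\pi_1(X)\to\pi_1(E/\pi)=\pi$.

After subdivision $\bar h:N\to X$ is simplicial. It is bijective over every open $n$-simplex, and $\alpha\bar h_*=\psi$. So the two axioms give $I_\psi(N)\leq I_\alpha(X)=I_\phi(M)$.
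\end{proof}


\section{Homological invariance}\label{main}

We can now state the theorem in the generality of \cite{Br}, Theorem 7.1.

\begin{thm}\label{main_thm}
Let $M$ and $N$ be connected closed smooth manifolds of dimension $n\geq3$, with epimorphisms $\phi$ and $\psi$ from their fundamental groups onto $\pi$. Let $I$ be one of $\sigma$, $\sigma^{st}$, $\lambda$, $T$, or any invariant satisfying the axioms of section \ref{axioms}. Then condition \textup{(i)} of section \ref{setting} implies $I_\psi(N)=I_\phi(M)$, and condition \textup{(ii)} implies $I_\psi(N)\leq I_\phi(M)$.
\end{thm}

\begin{proof}
In both cases $I_\psi(N)\leq I_\phi(M)$ by Corollary \ref{cor_metric} and Propositions \ref{prop_spher} and \ref{prop_ax}. Condition (i) is symmetric in $M$ and $N$, so it gives the opposite inequality too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_intro}]
For $n\geq3$ apply case (i) of Theorem \ref{main_thm} with $\phi$ and $\psi$ isomorphisms. For $n\leq2$ the manifolds $M$ and $N$ are diffeomorphic by the classification of closed curves and surfaces.
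\end{proof}


\begin{thebibliography}{BCG91}

\bibitem[Bab92]{Ba92}
I.~K. Babenko, \emph{Asymptotic invariants of smooth manifolds}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 707--751.

\bibitem[Bab06]{Ba06}
I.~K. Babenko, \emph{Topologie des systoles unidimensionnelles}, Enseign. Math. (2) \textbf{52} (2006), 109--142.

\bibitem[BB15]{BB}
I.~Babenko and F.~Balacheff, \emph{Systolic volume of homology classes}, Algebr. Geom. Topol. \textbf{15} (2015), 733--767.

\bibitem[BCG91]{BCG}
G.~Besson, G.~Courtois, and S.~Gallot, \emph{Volume et entropie minimale des espaces localement sym\'etriques}, Invent. Math. \textbf{103} (1991), 417--445.

\bibitem[BD10]{BD}
D.~Bolotov and A.~Dranishnikov, \emph{On Gromov's scalar curvature conjecture}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1517--1524; arXiv:0901.4503.

\bibitem[Bru08]{Br}
M.~Brunnbauer, \emph{Homological invariance for asymptotic invariants and systolic inequalities}, Geom. Funct. Anal. \textbf{18} (2008), 1087--1117; arXiv:math/0702789.

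\bibitem[Eps66]{Ep}
D.~B.~A. Epstein, \emph{The degree of a map}, Proc. London Math. Soc. (3) \textbf{16} (1966), 369--383.

\bibitem[Gro83]{Gr}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Mil56]{Mi}
J.~Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. (2) \textbf{63} (1956), 430--436.

\bibitem[Olu53]{Ol}
P.~Olum, \emph{Mappings of manifolds and the notion of degree}, Ann. of Math. (2) \textbf{58} (1953), 458--480.

\bibitem[Sab06]{Sa}
S.~Sabourau, \emph{Systolic volume and minimal entropy of aspherical manifolds}, J. Differential Geom. \textbf{74} (2006), 155--176.

\bibitem[Whi84]{Wh}
B.~White, \emph{Mappings that minimize area in their homotopy classes}, J. Differential Geom. \textbf{20} (1984), 433--446.

\bibitem[Zee64]{Ze}
E.~C. Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 39--43.

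\end{thebibliography}

\end{document}
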